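\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convex hulls avoiding a point]
{Convex hull of an asymptotically stable random walk avoiding a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(n)$ be a random walk in $\R^d$ attracted to a strictly stable law of index $\alpha$, and let $q_n$ be the probability that the convex hull of $S(1),\ldots,S(n)$ misses the origin. We prove that $q_n$ is regularly varying. Its decay exponent is the smallest mass that the limit law gives to a half space through the origin. For $\alpha>1$, and under a local condition for $\alpha\le1$, we show that $q_n$ is equivalent to $(\log n)^{d-1}$ times an explicit average of the probabilities of staying in a fixed half space. Other starting points are treated as well. This gives exact asymptotics in every dimension for all centred walks with finite variance, including the simple random walk.
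\end{abstract}

\keywords{Random walk, convex hull, absorption probability, exit time, stable law}
\subjclass{Primary 60G50; Secondary 60D05, 60G40, 60G52}
\maketitle

\section{Introduction, main results and discussion}

\subsection{Notation and assumptions.}
Fix $d\ge2$. Let $X,X(1),X(2),\ldots$ be i.i.d.\ vectors in $\R^d$, and put $S(0)=0$, $S(n)=X(1)+\cdots+X(n)$. Write $\Sp$ for the unit sphere and $du$ for its surface measure. For $u\in\Sp$ let
\[
\tau_u:=\min\{n\ge1:\ip u{S(n)}\le0\}
\]
be the exit time from the half space with inner normal $u$. We are interested in the behaviour, as $n\to\infty$, of
\[
q_n:=\pr\bigl(0\notin\conv\{S(1),\ldots,S(n)\}\bigr)=\pr(\tau_u>n\text{ for some }u\in\Sp)
\]
and, for a starting point $x\ne0$, of
\[
q_n(x):=\pr\bigl(0\notin\conv\{x,x+S(1),\ldots,x+S(n)\}\bigr).
\]
So the walk has to stay in a half space, which may be chosen after the path has been seen.

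The asymptotics of $q_n$ have been found in two situations. Both require that $X$ charges no affine hyperplane.

(a) For symmetric $X$, Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} obtained a distribution-free formula, which gives
\begin{equation}\label{eq:kvz}
q_n\sim \varkappa_n:=\frac{(\log n)^{d-1}}{2^{d-2}(d-1)!\sqrt{\pi n}}.
\end{equation}
For lattice walks their method gives only an inequality, and they leave the case of the simple random walk open.

(b) Vysotsky and Zaporozhets~\cite{VZ} treated centred walks with finite variance in the plane. For $d\ge3$ their method gives only an upper bound.

Recently Bolotin and Zaporozhets~\cite{BZ1} expressed $q_n$, for every step distribution, through the cycle sums of a random permutation. We use their identity below. Prescribed points and Brownian hulls are studied in~\cite{Kab}, and growing dimension in~\cite{Eldan,TY,KVZ}. We know of no earlier exact asymptotics of $q_n$ for lattice walks, for asymmetric walks with $d\ge3$, or for asymmetric walks with infinite variance.

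We assume throughout that
\begin{equation}\label{eq:attr}
S(n)/c_n\stackrel d\to\zeta,
\end{equation}
where the law of $\zeta$ is not carried by an affine hyperplane. Then $\zeta$ is strictly stable with some index $\alpha\in(0,2]$ and has a bounded continuous density $g$. The sequence $c_n$ is regularly varying of index $1/\alpha$, and we take it non-decreasing with $c_1\ge1$. Put
\[
\rho(u):=\pr(\ip u\zeta>0),\qquad \rho^*:=\max_{u\in\Sp}\rho(u),\qquad
\mathcal M:=\{u\in\Sp:\rho(u)=\rho^*\}.
\]
The function $\rho$ is continuous and $\rho^*\ge1/2$. If $\alpha>1$ then $\e\zeta=0$, so $\rho^*<1$. The number $1-\rho^*$ is the Tukey depth of the origin for the law of $\zeta$. The role of depth for hulls of independent points is described in~\cite{HLO}.

The first theorem extends Rogozin's theorem~\cite{Rog} on exit times from a half line.

\begin{theorem}\label{thm:rv}
If \eqref{eq:attr} holds, then $q_n$ is regularly varying of index $\rho^*-1$.
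\end{theorem}

To identify the slowly varying factor we need more notation. For a linearly independent tuple $\mathbf y=(y_1,\ldots,y_{d-1})$, let $\det\mathbf y$ be the $(d-1)$-dimensional volume of the parallelepiped it spans. Let $\gamma(\mathbf y)$ be the fraction of the unit ball of its linear span that lies in the cone generated by $y_1,\ldots,y_{d-1}$. For dependent tuples both numbers are $0$. Define
\begin{equation}\label{eq:w}
w(u):=\frac1{(d-1)!}\int_{(u^\perp)^{d-1}}\gamma(\mathbf y)\det\mathbf y\;\prod_{i=1}^{d-1}g(y_i)\,dy_i .
\end{equation}
Let $\chi_1,\chi_2,\ldots$ be independent copies of the ladder height $-\ip u{S(\tau_u)}$, and let
\[
V_u(a):=\sum_{j\ge0}\pr(\chi_1+\cdots+\chi_j<a)
\]
be their renewal function. Note that $V_u(a)=0$ for $a\le0$.

For $\alpha\le1$ we shall assume that there is $C$ such that
\begin{equation}\label{eq:local}
\pr\bigl(|X|>r,\ a\le\ip uX<a+1\bigr)\le C\,\frac{\pr(|X|>r)}{r}
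\end{equation}
for all $r\ge1$, $a\in\R$ and $u\in\Sp$. Summation over unit cubes shows that \eqref{eq:local} follows from the bound $\pr(X\in y+[0,1)^d)\le C|y|^{-d}\pr(|X|>|y|)$. The latter is the assumption under which Denisov and Wachtel~\cite{DW} analyse the Green function of a half space.

\begin{theorem}\label{thm:main}
Let \eqref{eq:attr} hold. If $\alpha\le1$, assume also \eqref{eq:local} and $\rho^*<1$. Then $w$ is positive and continuous, and
\begin{equation}\label{eq:main0}
q_n\sim(\log n)^{d-1}\int_\Sp w(u)\,\pr(\tau_u>n)\,du .
\end{equation}
If $\ip ux>0$ for some $u\in\mathcal M$, then
\begin{equation}\label{eq:mainx}
q_n(x)\sim(\log n)^{d-1}\int_\Sp w(u)\,V_u(\ip ux)\,\pr(\tau_u>n)\,du .
\end{equation}
\end{theorem}

These formulas become explicit when the positivity probabilities converge fast enough, namely when
\begin{equation}\label{eq:R}
\sum_{k\ge1}\frac1k\sup_{u\in\Sp}\bigl|\pr(\ip u{S(k)}>0)-\rho(u)\bigr|<\infty .
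\end{equation}
In this case put $A(u):=\sum_{k\ge1}k^{-1}\bigl(\pr(\ip u{S(k)}>0)-\rho(u)\bigr)$.

\begin{corollary}\label{cor:R}
Under the conditions of Theorem~\ref{thm:main} and \eqref{eq:R},
\[
q_n\sim\frac{(\log n)^{d-1}}{\Gamma(\rho^*)}\int_\Sp w(u)e^{A(u)}n^{\rho(u)-1}du .
\]
For $x$ as in Theorem~\ref{thm:main}, the same holds for $q_n(x)$ with the additional factor $V_u(\ip ux)$ in the integrand.
\end{corollary}

The next result settles the finite variance case. Invertible linear maps preserve the events in question, so normalising the covariance is no restriction.

\begin{corollary}\label{cor:var}
Let $\e X=0$, and let the covariance matrix of $X$ be a positive multiple of the identity. Then \eqref{eq:R} holds and, with $U$ uniform on $\Sp$,
\[
q_n\sim\varkappa_n\,\e\bigl[e^{A(U)}\bigr],\qquad
q_n(x)\sim\varkappa_n\,\e\bigl[e^{A(U)}V_U(\ip Ux)\bigr],\quad x\ne0 .
\]
If $X$ is also symmetric, as for the simple random walk on $\mathbb Z^d$, then
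\[
q_n\sim\varkappa_n\exp\Bigl\{-\sum_{k\ge1}\frac{\pr(S(k)=0)}{2k}\Bigr\}.
\]
\end{corollary}

\begin{remark}
For asymmetric limits the power of the logarithm depends on the shape of $\rho$ near $\mathcal M$. Let $X$ itself be strictly stable with $\alpha\in(1,2)$, so that $A=0$. If $\rho$ has a single non-degenerate quadratic maximum, Corollary~\ref{cor:R} and Laplace's method give $q_n\sim C(\log n)^{(d-1)/2}n^{\rho^*-1}$.

Other powers occur too. Take independent coordinates of equal scale, the first with skewness $\beta<0$ and the others symmetric. By Zolotarev's formula,
\[
\rho(u)=\frac12+\frac1{\pi\alpha}\arctan\Bigl(\beta\tan\frac{\pi\alpha}2\cdot\frac{\operatorname{sgn}(u_1)|u_1|^\alpha}{\sum_i|u_i|^\alpha}\Bigr).
\]
The only maximum is at $(1,0,\ldots,0)$, and near it $\rho^*-\rho(u)\sim c\sum_{i\ge2}|u_i|^\alpha$. Hence
\[
q_n\sim C(\log n)^{(d-1)(1-1/\alpha)}\,n^{\rho^*-1}.
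\]
\end{remark}

\begin{remark}
For $\alpha\le1$ without \eqref{eq:local}, and for $\rho^*=1$, we prove only Theorem~\ref{thm:rv}. We make no claim about starting points with $\ip ux\le0$ for all $u\in\mathcal M$. No such starting points $x\ne0$ exist when $\zeta$ is symmetric.
\end{remark}

Our strategy is the one used in~\cite{DW} for a fixed half space. The Baxter--Spitzer identity replaces the killed walk by the free walk. A local limit theorem and a local large deviation bound for the free walk are then summed over all time scales. General starting points are reached by splitting the path at its minimum. Here this has to be done for all half spaces at once, which leads to the identity of~\cite{BZ1} and to a Poisson process of about $\log n$ points.

The main difficulty is that the directions separating these points from the origin form a set of size about $1/\log n$. Its position is biased by the factor $\pr(\tau_u>n)$, which varies polynomially in $n$ as $u$ moves. Weak convergence does not see this scale, and for lattice walks the set can have degenerate vertices. We locate the set by counting its lowest vertex, a classical device for random mosaics (see~\cite[Chapter~10]{SW}), and we show that the short time scales do not affect the count.

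\section{Preliminary estimates for the free walk}

Fix $x_0\in\R^d$ and put $\xi_k:=x_0+S(k)$. Constants $C,c>0$ may depend on the law of $X$ and on fixed parameters such as $x_0$. We write $\hat y=y/|y|$ and
\[
\Sigma(u,\delta):=\{y:|\ip uy|\le\delta|y|\}.
\]
Note that $\sum_k1/(kc_k)<\infty$. For $0<\beta<\alpha$ the moments $\e|S(k)/c_k|^\beta$ are bounded, see~\cite[Lemma~5.2.2]{IL}. Together with Etemadi's maximal inequality this gives
\begin{equation}\label{eq:max}
\pr\Bigl(\max_{j\le k}|S(j)|\ge Tc_k\Bigr)\le CT^{-\beta},\qquad T>0 .
\end{equation}

\begin{lemma}\label{lem:pos}
If $\rho^*<1$, then every ray from the origin meets the open set $\{g>0\}$.
\end{lemma}

\begin{proof}
Let $a,b>0$ and $a^\alpha+b^\alpha=1$. Then $\zeta$ has the law of $a\zeta+b\zeta'$, where $\zeta'$ is an independent copy. Therefore $g(y)g(y')>0$ implies $g(ay+by')>0$. It follows that the open cone $\{ty:t>0,\ g(y)>0\}$ is convex. If it were not $\R^d$, it would lie in a half space, and we would have $\rho^*=1$.
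\end{proof}

\begin{lemma}\label{lem:smooth}
There is a random vector $Z$, independent of the walk and with $\e|Z|<\infty$, such that $(\xi_k+Z)/c_k$ has a density converging uniformly to $g$. Moreover,
\begin{equation}\label{eq:conc}
\sup_{u\in\Sp,\,a\in\R}\pr\bigl(a\le\ip u{S(k)}\le a+\ell\bigr)\le C\frac{\ell+1}{c_k},\qquad \ell\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $X$. By \eqref{eq:attr} there is $m_0$ such that, for $m\ge m_0$, we have $c_{m+1}\le2c_m$ and $|\varphi(t/c_m)|^m\le e^{-c}$ on $1/2\le|t|\le1$.

Put $\delta_0=1/(2c_{m_0})$ and let $1\le|t|\le\delta_0c_k$. Take the largest $m\le k$ with $c_m\le c_k/|t|$. Then $m\ge m_0$ and $|t|c_m/c_k\in[1/2,1]$. By Potter's bounds, $k/m\ge c|t|^{\alpha/2}$. Hence
\[
|\varphi(t/c_k)|^k\le\exp\{-c|t|^{\alpha/2}\},\qquad 1\le|t|\le\delta_0c_k .
\]
Choose an integrable $Z$ whose characteristic function vanishes for $|t|>\delta_0$. Fourier inversion and dominated convergence give the first claim. One-dimensional inversion shows that the density of $\ip u{S(k)+Z}/c_k$ is bounded uniformly in $u$ and $k$. Restricting to an event $\{|Z|\le R\}$ of positive probability, we get \eqref{eq:conc}.
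\end{proof}

The next lemma is the local large deviation bound that we need. It is the only place where the condition ``$\alpha>1$ or \eqref{eq:local}'' is used.

\begin{lemma}\label{lem:slab}
Assume $\alpha>1$ or \eqref{eq:local}. There is $\eta>0$ such that, for all $k\ge1$, $u\in\Sp$, $\delta\in(0,1]$ and $R\ge1$,
\begin{equation}\label{eq:slabR}
\pr\bigl(\xi_k\in\Sigma(u,\delta),\ |\xi_k|\notin(c_k/R,Rc_k)\bigr)\le C\bigl(\delta R^{-\eta}+1/c_k\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:slab}
\pr(\xi_k\in\Sigma(u,\delta))\le C(\delta+1/c_k).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k$ is large, so that $c_k\ge4|x_0|$. By \eqref{eq:conc}, the event $|\xi_k|\le c_k/R$ contributes at most $C(\delta/R+1/c_k)$. For $T\ge1$ put $r=Tc_k$ and
\[
E:=\{r\le|\xi_k|<2r,\ |\ip u{\xi_k}|\le2\delta r\}.
\]
It suffices to show that $\pr(E)\le C(\delta+1/c_k)T^{-\eta}$, since we can then sum over $T=2^jR$, $j\ge0$.

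Split the $k$ steps into two halves. On $E$ the sum over one half has norm at least $r/4$. Given that half, \eqref{eq:conc} applied to the other half bounds the probability of $E$ by $C(\delta T+1/c_k)$. If $\alpha>1$, we use \eqref{eq:max} with $\beta\in(1,\alpha)$ and obtain $\pr(E)\le CT^{-\beta}(\delta T+1/c_k)$, as required.

Now let $\alpha\le1$ and assume \eqref{eq:local}. Fix an integer $m\ge4/\alpha$ and put $\theta=1/(8m)$. Suppose that all steps have norm at most $\theta r$. To cover the distance $r/4=2m\theta r$, the walk must move by at least $\theta r$ on $m$ successive occasions. By the strong Markov property and \eqref{eq:max} with $\beta=\alpha/2$, this has probability at most $CT^{-2}$. So this case contributes at most $CT^{-2}(\delta T+1/c_k)$.

Otherwise some step has norm larger than $\theta r$. We condition on the remaining steps and apply \eqref{eq:local} to this one. The contribution is at most
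\[
Ck\,\frac{\delta r+1}{r}\,\pr(|X|>\theta r)\le C(\delta+1/c_k)T^{-\alpha/2}.
\]
Here we used Potter's bounds, the regular variation of $\pr(|X|>t)$ with index $-\alpha$, and the boundedness of $k\pr(|X|>c_k)$.
\end{proof}

For the rest of this section the conditions of Theorem~\ref{thm:main} are in force. Let $k\to\infty$ in \eqref{eq:slabR}, and then divide by $\delta$ and use Fatou's lemma. This gives
\begin{equation}\label{eq:tail}
\pr(\zeta\in\Sigma(u,\delta),|\zeta|>R)\le C\delta R^{-\eta},\qquad
\int_{u^\perp\cap\{|y|>R\}}|y|g(y)\,dy\le CR^{-\eta}.
\end{equation}
Let $h_u$ be the image of the measure $|y|g(y)dy$ on $u^\perp$ under $y\mapsto\hat y$. By \eqref{eq:tail} and the continuity of $g$, it is finite and weakly continuous in $u$. Since
\begin{equation}\label{eq:wh}
w(u)=\frac1{(d-1)!}\int\gamma(\mathbf z)\det\mathbf z\;h_u^{\otimes(d-1)}(d\mathbf z)
\end{equation}
and the integrand is continuous, $w$ is continuous. It is positive by Lemma~\ref{lem:pos}.

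For $a\in v^\perp$ and $\rho$ extended to $\R^d\setminus\{0\}$ by the same formula,
\[
\rho(v+\varepsilon a)-\rho(v)=\int_{v^\perp}\int_{-\varepsilon\ip ay}^0g(y+tv)\,dt\,dy
=\varepsilon\int\ip az\,h_v(dz)+o(\varepsilon),
\]
where \eqref{eq:tail} controls the region $|y|>R$. Consequently,
\begin{equation}\label{eq:crit}
\int z\,h_v(dz)=0\qquad\text{for }v\in\mathcal M .
\end{equation}

\begin{lemma}\label{lem:llt}
Let $\lambda\to\infty$, $k\ge e^{\sqrt\lambda}$ and $v\to v_0$ in $\Sp$. Then the image of the measure $\lambda\pr(\xi_k\in\cdot\,,\xi_k\ne0)$ under $y\mapsto(\lambda\ip v{\hat y},\hat y)$ converges vaguely on $\R\times\Sp$ to $dt\,h_{v_0}(dz)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a Lipschitz function on $\R\times\Sp$ with compact support. Let $0\le\phi\le1$ be Lipschitz, equal to $1$ on $[1/R,R]$ and to $0$ outside $[1/(2R),2R]$. Put
\[
\Psi(y):=\psi(\lambda\ip v{\hat y},\hat y)\,\phi(|y|).
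\]
Note that $\lambda^2/c_k\to0$. By \eqref{eq:slabR}, the integral of $\psi$ against the image measure differs from $\lambda\e\Psi(\xi_k/c_k)$ by at most $CR^{-\eta}+o(1)$.

For fixed $R$, the function $\Psi$ is $O(\lambda)$-Lipschitz and its support has volume $O(1/\lambda)$. Lemma~\ref{lem:smooth} therefore gives
\[
\lambda\e\Psi(\xi_k/c_k)=\lambda\e\Psi\bigl((\xi_k+Z)/c_k\bigr)+o(1)=\lambda\int\Psi(y)g(y)\,dy+o(1).
\]
Substitute $y=y'+t|y'|v/\lambda$ with $y'\in v^\perp$. The right-hand side then converges to
\[
\int_\R\int_{v_0^\perp}\psi(t,\hat y')\phi(|y'|)|y'|g(y')\,dy'\,dt .
\]
It remains to let $R\to\infty$.
\end{proof}

\section{Baxter--Spitzer identity for all half spaces at once}

For $s\in(0,1)$ and an integer $M\ge0$ put
\begin{equation}\label{eq:nu}
\lambda:=\log\frac1{1-s},\qquad \nu_s:=\sum_{k>M}\frac{s^k}k\pr(\xi_k\in\cdot\,).
\end{equation}
We call $M=0$, $x_0=0$ the \emph{basic case}. Let $\Pi_s$ be a Poisson process with intensity $\nu_s$, its points counted with multiplicity. For a finite family $Y$ of vectors put
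\[
K(Y):=\{u\in\Sp:\ip uy>0\text{ for all }y\in Y\}.
\]
Let $K_s:=K(\Pi_s)$ and
\[
f_s(u):=\pr(u\in K_s)=\exp\bigl\{-\nu_s\{y:\ip uy\le0\}\bigr\}.
\]
All limits involving $s$ are taken as $s\uparrow1$.

Since $\zeta$ has a density, the convergence of $\xi_k/c_k$ to $\zeta$ is uniform over convex sets~\cite[Theorem~4.2]{Rao}. Hence
\begin{equation}\label{eq:rough}
f_s(u)=(1-s)^{1-\rho(u)+o(1)}\quad\text{uniformly in }u.
\end{equation}
For the same reason, if $b>1$ and $1-s'=(1-s)/b$, then
\begin{equation}\label{eq:incr}
(\nu_{s'}-\nu_s)(B)\to\pr(\zeta\in B)\log b\quad\text{uniformly over convex cones }B.
\end{equation}

In the rest of this section we are in the basic case. Let $N$ be independent of the walk, with $\pr(N=n)=(1-s)s^n$ for $n\ge0$. The Baxter--Spitzer identity (see~\cite{Spi} and~\cite[Section~3]{DW}) and Spitzer's identity for the minimum~\cite{Spi} hold for every step distribution. They can be written as
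\begin{equation}\label{eq:BS}
\pr(\tau_u>N)=f_s(u),\qquad -\min_{0\le k\le N}\ip u{S(k)}\stackrel d=\sum_{y\in\Pi_s}\ip uy^- ,
\end{equation}
where $a^-=\max(-a,0)$. Put $q_0=1$ and
\[
D_s(x):=\Bigl\{u\in\Sp:\sum_{y\in\Pi_s}\ip uy^-<\ip ux\Bigr\}.
\]

The first formula below is the identity of~\cite{BZ1} in Poisson form. The second is closely related to the identity for valuations in~\cite{BZ2}. For completeness we deduce both from \eqref{eq:BS}.

\begin{lemma}\label{lem:id}
We have $\e q_N=\pr(K_s\ne\emptyset)$ and, for $x\neq0$, $\e q_N(x)=\pr(D_s(x)\ne\emptyset)$.
\end{lemma}

\begin{proof}
We define two open polyhedral cones in $\R^d$. For the first formula, $U(x_1,\ldots,x_n)$ consists of all $u$ having positive scalar products with $x_1+\cdots+x_k$, $1\le k\le n$. The cone $U'(Y)$ consists of all $u$ having positive products with the members of $Y$. For the second formula we use instead the vectors $x+x_1+\cdots+x_k$, $0\le k\le n$, and the vectors $x+\sum_{y\in Y'}y$, where $Y'$ runs over all subfamilies of $Y$. The traces of $U'(\Pi_s)$ on $\Sp$ are $K_s$ and $D_s(x)$ respectively.

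For a permutation $\pi$ of $\{1,\ldots,n\}$, let $Y_\pi(x_1,\ldots,x_n)$ be the family of the sums of the $x_i$ over the cycles of $\pi$. There are $n!/\prod_kk^{m_k}m_k!$ permutations with $m_k$ cycles of length $k$ for each $k$. So, for bounded measurable $\Phi$,
\begin{equation}\label{eq:cycles}
\e\Phi(\Pi_s)=(1-s)\sum_{n\ge0}\frac{s^n}{n!}\sum_\pi\e\Phi\bigl(Y_\pi(X(1),\ldots,X(n))\bigr).
\end{equation}
Comparing coefficients of $s^n$ in \eqref{eq:BS}, we get, for every $u$,
\[
\pr\bigl(u\in U(X(1),\ldots,X(n))\bigr)=\frac1{n!}\sum_\pi\pr\bigl(u\in U'(Y_\pi(X(1),\ldots,X(n)))\bigr).
\]

Apply this to the step law $\sum_{i\le n}p_i\delta_{x_i}$. Both sides are homogeneous polynomials of degree $n$ in $(p_i)$, and they agree on the simplex. Their coefficients of $p_1\cdots p_n$ must agree, that is,
\[
\sum_\pi\mathbf 1_{U(x_{\pi(1)},\ldots,x_{\pi(n)})}=\sum_\pi\mathbf 1_{U'(Y_\pi(x_1,\ldots,x_n))}.
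\]
Now intersect all cones with $(-1,1)^d$. The Euler characteristic is a linear functional on the span of indicators of polytopes, and it equals $(-1)^d$ on every non-empty open polytope~\cite[Section~14.4]{SW}. Hence the two sums contain the same number of non-empty cones. Substitute $x_i=X(i)$, take expectations and use \eqref{eq:cycles} again.
\end{proof}

\begin{lemma}\label{lem:V}
Let $\rho^*<1$ and fix $x\ne0$. Uniformly in $u\in\Sp$ with $\ip ux>0$, we have $1\le V_u(\ip ux)\le C$ and
\[
\pr(u\in D_s(x))=\bigl(V_u(\ip ux)+o(1)\bigr)f_s(u).
\]
\end{lemma}

\begin{proof}
Put $a=\ip ux$, and let $T_j$ be the weak descending ladder epochs of $\ip u{S(k)}$, with ladder heights $\chi_j$. Use \eqref{eq:BS} and split the path at its last minimum before time $N$. We obtain
\[
\frac{\pr(u\in D_s(x))}{f_s(u)}=\sum_{j\ge0}\e\bigl[s^{T_j};\chi_1+\cdots+\chi_j<a\bigr]\uparrow V_u(a).
\]
Let $\tilde\nu_s$ be the restriction of $\nu_s$ to $\{-a<\ip uy\le0\}$. In terms of $\Pi_s$, the same ratio equals
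\[
\sum_{j\ge0}\frac1{j!}\,\tilde\nu_s^{\otimes j}\bigl\{\ip u{y_1+\cdots+y_j}>-a\bigr\}.
\]
By \eqref{eq:conc}, the mass of $\tilde\nu_1$ is at most $C\sum_k1/(kc_k)$, and the mass of $\tilde\nu_1-\tilde\nu_s$ is at most $C\sum_k(1-s^k)/(kc_k)\to0$. This gives both the bound and the uniformity.
\end{proof}

We shall return to fixed times by Karamata's theorem~\cite[Section~XIII.5, Theorem~5]{Feller}. Let $a_n\ge0$ be non-increasing, and suppose that $F(s)=(1-s)\sum_na_ns^n$ is regularly varying in $1-s$ with index $1-\rho^*$. Then
\begin{equation}\label{eq:taub}
a_n\sim F(1-1/n)/\Gamma(\rho^*).
\end{equation}

\section{Regular variation: proof of Theorem~\ref{thm:rv}}

\begin{lemma}\label{lem:loc}
Let $M$ and $x_0$ be arbitrary. For each $\varepsilon>0$ there is $\eta>0$ such that, for $s$ close to $1$,
\[
\pr\bigl(\rho(u)\le\rho^*-\varepsilon\text{ for some }u\in K_s\bigr)\le(1-s)^{1-\rho^*+\eta}.
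\]
If $\rho^*<1$, the same bound holds for $\pr(\diam K_s>\varepsilon)$.
\end{lemma}

\begin{proof}
Each of the two events implies that $K_s\times K_s$ meets a compact set of pairs. These sets are $\{(u,u):\rho(u)\le\rho^*-\varepsilon\}$ and $\{(u,v):|u-v|\ge\varepsilon\}$. For every such pair,
\[
\pr(\ip u\zeta>0,\ \ip v\zeta>0)<\rho^*;
\]
in the second case this follows from Lemma~\ref{lem:pos}. So, for some $\delta>0$, the open cone
\[
O=\{y:\min(\ip uy,\ip vy)<-\delta|y|\}
\]
satisfies $\pr(\zeta\in O)>1-\rho^*$. If $K_s$ has a point within $\delta$ of $u$ and a point within $\delta$ of $v$, then $\Pi_s$ misses $O$. This has probability $e^{-\nu_s(O)}$, and $\liminf\nu_s(O)/\lambda\ge\pr(\zeta\in O)$. Finitely many such neighbourhoods cover the compact set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rv}]
We work in the basic case and put $p(s)=\pr(K_s\ne\emptyset)$. By \eqref{eq:rough}, $p(s)\ge(1-s)^{1-\rho^*+o(1)}$. Hence the events in Lemma~\ref{lem:loc} have probability $o(p(s))$.

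Fix $b>1$ and let $1-s'=(1-s)/b$. We obtain $\Pi_{s'}$ from $\Pi_s$ by adding an independent Poisson process of intensity $\nu_{s'}-\nu_s$. Condition on a configuration $\Pi_s$ with $K_s\neq\emptyset$ that lies outside the events of Lemma~\ref{lem:loc}, and pick $u\in K_s$.

If no new point lies in $\{\ip uy\le0\}$, then $K_{s'}\ne\emptyset$. By \eqref{eq:incr},
\[
\liminf p(s')/p(s)\ge b^{\rho^*-1-\varepsilon}.
\]
Suppose that $\rho^*<1$. If some new point lies in the convex cone $\{\ip uy\le-\varepsilon|y|\}$, then $K_{s'}=\emptyset$, because $\diam K_s\le\varepsilon$. Therefore
\[
\limsup p(s')/p(s)\le b^{\rho^*-1+\omega(\varepsilon)},\qquad
\omega(\varepsilon):=\sup_{u\in\Sp}\pr(\zeta\in\Sigma(u,\varepsilon)).
\]
If $\rho^*=1$, this bound is trivial, since $p(s')\le p(s)$. As $\zeta$ has a density, $\omega(\varepsilon)\to0$ when $\varepsilon\to0$. Thus $p(s')/p(s)\to b^{\rho^*-1}$. The theorem follows from Lemma~\ref{lem:id} and \eqref{eq:taub}.
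\end{proof}

\section{Counting vertices of the set of separating directions}

In this section the conditions of Theorem~\ref{thm:main} hold, and $M$ and $x_0$ in \eqref{eq:nu} are arbitrary. Let $H$ be either $\Sp$ or an open hemisphere that meets $\mathcal M$. By \eqref{eq:rough},
\begin{equation}\label{eq:I}
I_s:=\int_Hf_s(u)\,du=(1-s)^{1-\rho^*+o(1)}.
\end{equation}
The aim of the section is the following result.

\begin{proposition}\label{prop:poisson}
Let $W\subseteq H$ be either $\Sp$ or a finite intersection of open hemispheres. Then
\[
\pr(K_s\cap W\ne\emptyset)=\lambda^{d-1}\Bigl(\int_Ww(u)f_s(u)\,du+o(I_s)\Bigr).
\]
\end{proposition}

We begin with a deterministic lemma. Let $Y=(y_j)$ be a finite family. Consider pairs $(I,u)$, where $\mathbf y_I=(y_i)_{i\in I}$ consists of $d-1$ linearly independent vectors and $u\in\Sp$ is orthogonal to them. Call the pair \emph{strict} if $\ip u{y_j}>0$ for all $j\notin I$. Call it \emph{weak} if $\ip u{y_j}\ge0$ and $y_j\ne0$ for all $j\notin I$. Let $N^>_W$ and $N^\ge_W$ be the sums of $\gamma(\mathbf y_I)$ over the strict and over the weak pairs with $u\in W$.

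\begin{lemma}\label{lem:vertex}
Put $K=K(Y)$. If $K=\emptyset$, there are no strict pairs. If $K\ne\emptyset$, then $u\in\overline K$ for every weak pair, and
\[
N^>_\Sp\le\min(2,\,1+C\diam K),\qquad N^\ge_\Sp\ge1-C\diam K ,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
A small perturbation of the vector $u$ from a strict pair lies in $K$. This gives the first claim. Now let $K\ne\emptyset$. Then $\overline K=\{u\in\Sp:\ip u{y_j}\ge0\text{ for all }j\}$, and this set is connected.

Let $e,e'$ be independent standard Gaussian vectors. Almost surely $e$ is not in the span of any $d-1$ of the $y_j$, and $e'$ is not in the span of $e$ and any $d-2$ of them. Call a pair $(I,u)$ \emph{marked} if
\[
e'=te+\sum_{i\in I}a_iy_i\quad\text{with all }a_i>0 .
\]
Here $t=\ip u{e'}/\ip ue$, and $e'-te$ is rotationally invariant in $u^\perp$. So a pair is marked with probability $\gamma(\mathbf y_I)$. Also, the event $G=\{\overline K\cap e^\perp\ne\emptyset\}$ has probability at most $C\diam K$, since on $G$ we have $|\ip{u_0}e|\le|e|\diam K$ for a fixed $u_0\in K$.

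Let $(I,u)$ and $(I',u')$ be marked strict pairs with $\ip ue>0$ and $\ip{u'}e>0$, and let $t,t'$ be their coefficients of $e$. We have $\ip u{e'-t'e}\ge0=\ip u{e'-te}$, so $t'\le t$. By symmetry $t=t'$. Then $\ip u{e'-t'e}=0$, which forces $I'\subseteq I$, and the pairs coincide. The same argument applies on the other side of $e^\perp$. Thus there are at most two marked strict pairs, and there can be two only on $G$. Taking expectations gives the bound for $N^>_\Sp$.

Outside $G$, replace $e$ by $-e$ if necessary, so that $\ip ue>0$ on $\overline K$. The polytope
\[
\{u\in\R^d:\ip ue=1,\ \ip u{y_j}\ge0\text{ for all }j\}
\]
is compact and non-empty. Let $u$ minimise $\ip\cdot{e'}$ on it. By the theorems of Farkas and Carath\'eodory, $e'=te+\sum_{i\in I}a_iy_i$ with $a_i>0$ and linearly independent $y_i\in u^\perp$. The choice of $e'$ forces $|I|=d-1$. So $(I,\hat u)$ is a marked weak pair. This gives the bound for $N^\ge_\Sp$.
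\end{proof}

Write $\nu_s=\nu_s^{(1)}+\nu_s^{(2)}$, where $\nu_s^{(1)}$ collects the terms of \eqref{eq:nu} with $k\le e^{\sqrt\lambda}$. The mass of $\nu_s^{(2)}$ is equivalent to $\lambda$. So Lemma~\ref{lem:llt} shows that, whenever $v_s\to v$,
\begin{equation}\label{eq:vague}
\text{the image of }\nu_s^{(2)}\text{ under }y\mapsto(\lambda\ip{v_s}{\hat y},\hat y)\text{ tends vaguely to }dt\,h_v(dz).
\end{equation}
Here and below the point $y=0$ is left out of the image. Put
\begin{align*}
B(v)&:=\{u\in\Sp:|u-v|\le1/\lambda\}, &
\bar f_s(u)&:=\exp\bigl\{-\nu_s(\{y:\ip uy<0\}\cup\{0\})\bigr\},\\
E^\lambda&:=\bigcup\nolimits_{v\in E}B(v), &
m_s(v)&:=\nu^{(1)}_s\bigl(\Sigma(v,1/\lambda)\setminus\{0\}\bigr).
\end{align*}

\begin{lemma}\label{lem:ratio}
\textup{(i)} For all $v\in\Sp$ and $u\in B(v)$ we have $\nu_s(\Sigma(v,1/\lambda))\le C$ and $f_s(u)\le\bar f_s(u)\le Cf_s(v)$.

\textup{(ii)} Let $v_s\to v\in\mathcal M$ and $|u_s-v_s|\le L/\lambda$. Then $\limsup f_s(v_s)/f_s(u_s)\le C$, where $C$ does not depend on $L$.

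\textup{(iii)} If, in addition, $L=1$ and $m_s(v_s)\to0$, then $f_s(u_s)\sim\bar f_s(u_s)\sim f_s(v_s)$.
\end{lemma}

\begin{proof}
If $|u-v|\le L/\lambda$, the sets appearing in $f_s(u)$, $\bar f_s(u)$ and $f_s(v)$ differ only inside $\Sigma(v,L/\lambda)\setminus\{0\}$. So (i) follows by summing \eqref{eq:slab}. The same bound gives
\[
\nu_s^{(1)}(\Sigma(v,L/\lambda))\le C\sum_k\frac1{kc_k}+O(L\lambda^{-1/2}).
\]
It remains to show that the contribution of $\nu_s^{(2)}$ to the logarithms of the ratios vanishes. Passing to a subsequence, assume that $\lambda(u_s-v_s)\to a$. By \eqref{eq:vague}, the contribution to $\log(f_s(u_s)/f_s(v_s))$ tends to
\[
\iint\bigl(\mathbf 1\{t\le0\}-\mathbf 1\{t+\ip az\le0\}\bigr)\,dt\,h_v(dz)=\int\ip az\,h_v(dz).
\]
This is zero by \eqref{eq:crit}. The limit is the same for $\bar f_s(u_s)$.
\end{proof}

Let $\pi_s$ be the measure $I_s^{-1}f_s(v)\,dv$ on $H^\lambda$. It may concentrate near a single point. The next lemma shows that it does so on a scale much larger than $1/\lambda$.

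\begin{lemma}\label{lem:spread}
For every $\varepsilon>0$ we have $\pi_s\{v:\dist(v,\mathcal M)>\varepsilon\}\to0$. Moreover,
\[
\sup_{z\in\Sp}\pi_s\{v:|\ip vz|\le1/\lambda\}\to0,\qquad\pi_s(H^\lambda)\to1,\qquad\int m_s\,d\pi_s\to0 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:rough} and \eqref{eq:I}.

Fix $L\ge4$. By Lemma~\ref{lem:ratio}(ii) and compactness there is $\varepsilon>0$ with the following property. For $s$ close to $1$, we have $f_s(v)\le Cf_s(u)$ whenever $\dist(v,\mathcal M)\le\varepsilon$ and $|u-v|\le L/\lambda$, and $C$ does not depend on $L$.

For such $v\in H^\lambda$, average this inequality over all $u\in H$ with $|u-v|\le L/\lambda$. These $u$ form a set of measure at least $c(L/\lambda)^{d-1}$. Then integrate over $v$ in the band $|\ip vz|\le1/\lambda$. For a given $u$, the points of the band within $L/\lambda$ of $u$ have measure at most $CL^{d-2}\lambda^{1-d}$. So the band has $\pi_s$-measure at most $C/L+o(1)$, uniformly in $z$. As $L$ is arbitrary, the second claim follows. The third follows because $H^\lambda\setminus H$ lies in such a band.

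Finally, fix $m$. Use Fubini's theorem for the terms of $m_s$ with $k\le m$, and \eqref{eq:slab} for the others. This gives
\[
\int m_s\,d\pi_s\le\sum_{k\le m}\frac1k\sup_{z\in\Sp}\pi_s\{|\ip vz|\le1/\lambda\}+C\sum_{k>m}\frac1{kc_k}+\frac C{\sqrt\lambda}.
\]
Let $s\uparrow1$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
\emph{Step 1: reduction to the vertex count.} For a Borel set $E\subseteq\Sp$ we have
\begin{equation}\label{eq:net}
\pr(K_s\ne\emptyset,\ \overline K_s\cap E\ne\emptyset)\le C\lambda^{d-1}\int_{E^\lambda}f_s(v)\,dv .
\end{equation}
Indeed, on this event take $u\in\overline K_s\cap E$. For every $v\in B(u)$ the process $\Pi_s$ misses $\{0\}\cup\{\ip vy<-|y|/\lambda\}$. For a fixed $v$ this has probability at most $Cf_s(v)$, by Lemma~\ref{lem:ratio}(i). Since $B(u)$ has measure at least $c\lambda^{1-d}$, Markov's inequality gives \eqref{eq:net}.

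The set $(\partial W)^\lambda$ lies in $H^\lambda$ and is covered by finitely many bands $\{|\ip vz|\le1/\lambda\}$. Put $\mathcal B=\{K_s\ne\emptyset,\ \overline K_s\cap\partial W\ne\emptyset\}$. By \eqref{eq:net} and Lemma~\ref{lem:spread},
\begin{equation}\label{eq:apriori}
\pr(K_s\cap H\ne\emptyset)=O(\lambda^{d-1}I_s),\qquad\pr(\mathcal B)=o(\lambda^{d-1}I_s).
\end{equation}
Furthermore,
\[
\e[\diam K_s;K_s\cap W\ne\emptyset]\le\varepsilon\pr(K_s\cap H\ne\emptyset)+2\pr(\diam K_s>\varepsilon).
\]
By Lemma~\ref{lem:loc} and \eqref{eq:I}, the left-hand side is therefore $o(\lambda^{d-1}I_s)$.

Outside $\mathcal B$, the connected set $\overline K_s$ is either contained in $W$ or disjoint from it. Lemma~\ref{lem:vertex} with $Y=\Pi_s$ now yields
\begin{equation}\label{eq:sandwich}
\e N^>_W-o(\lambda^{d-1}I_s)\le\pr(K_s\cap W\ne\emptyset)\le\e N^\ge_W+o(\lambda^{d-1}I_s).
\end{equation}

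Let $\pm u(\mathbf y)$ be the unit normals of a linearly independent tuple $\mathbf y$, and define
\[
\mu_s(E):=\frac1{(d-1)!}\int\gamma(\mathbf y)\bigl(\mathbf 1_E(u(\mathbf y))+\mathbf 1_E(-u(\mathbf y))\bigr)\,\nu_s^{\otimes(d-1)}(d\mathbf y).
\]
The multivariate Mecke equation~\cite[Section~4.2]{LP} gives
\begin{equation}\label{eq:mecke}
\e N^>_W=\int_Wf_s\,d\mu_s,\qquad\e N^\ge_W=\int_W\bar f_s\,d\mu_s .
\end{equation}

\emph{Step 2: local behaviour of $\mu_s$.} If a normal of $\mathbf y$ lies in $B(v)$, then all $y_i$ lie in $\Sigma(v,1/\lambda)$. So $\mu_s(B(v))\le C$ by Lemma~\ref{lem:ratio}(i). Let $\kappa$ be the volume of the unit ball in $\R^{d-1}$. We claim that
\begin{equation}\label{eq:mu}
\mu_s(B(v_s))\to\kappa w(v)\qquad\text{if }v_s\to v\text{ and }m_s(v_s)\to0 .
\end{equation}
Replacing $\nu_s$ by $\nu_s^{(2)}$ changes $\mu_s(B(v_s))$ by $O(m_s(v_s))$. Use the coordinates $z_i=\hat y_i$ and $t_i=\lambda\ip{v_s}{z_i}\in[-1,1]$. By \eqref{eq:vague}, the product measure converges weakly on $([-1,1]\times\Sp)^{d-1}$ to $(dt\,h_v(dz))^{\otimes(d-1)}$. Under the limit measure, $\mathbf z$ is almost everywhere a basis of $v^\perp$.

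Suppose that the coordinates converge to $(\mathbf t,\mathbf z)$ with such a $\mathbf z$. Then one of the normals equals $v_s+(a+o(1))/\lambda$, where $a\in v^\perp$ solves $\ip a{z_i}=-t_i$ for all $i$. Unless $|a|=1$, the bounded integrand therefore converges to $\gamma(\mathbf z)\mathbf 1\{|a|\le1\}$. The set of $\mathbf t$ with $|a|\le1$ has volume $\kappa\det\mathbf z$. The extended continuous mapping theorem and \eqref{eq:wh} give \eqref{eq:mu}.

\emph{Step 3: summation.} Put
\[
J_s(v):=\frac1{f_s(v)}\int_{B(v)}f_s\,d\mu_s .
\]
By Lemma~\ref{lem:ratio}(i), $J_s\le C$. By Lemma~\ref{lem:ratio}(iii), \eqref{eq:mu} and compactness, $J_s(v)-\kappa w(v)$ is small as soon as $1-s$, $\dist(v,\mathcal M)$ and $m_s(v)$ are small. Lemma~\ref{lem:spread} then gives $\int|J_s-\kappa w|\,d\pi_s\to0$.

All balls $B(v)$ have the same measure $|B|\sim\kappa\lambda^{1-d}$. By Fubini's theorem,
\[
|B|\int_Wf_s\,d\mu_s=\int_{W^\lambda}\int_{B(v)\cap W}f_s\,d\mu_s\,dv .
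\]
The points $v\in(\partial W)^\lambda$ contribute $o(I_s)$, by Lemma~\ref{lem:spread}. For all other $v\in W^\lambda$ we have $B(v)\subseteq W$. Hence the right-hand side equals
\[
\int_WJ_s(v)f_s(v)\,dv+o(I_s)=\kappa\int_Ww(v)f_s(v)\,dv+o(I_s).
\]
Lemma~\ref{lem:ratio} covers $\bar f_s$ as well, so $|B|\int_W\bar f_s\,d\mu_s$ has the same asymptotics. Combining this with \eqref{eq:sandwich} and \eqref{eq:mecke} completes the proof.
\end{proof}

\section{Exact asymptotics when the walk starts at the origin}

\begin{proof}[Proof of \eqref{eq:main0}]
Apply Proposition~\ref{prop:poisson} in the basic case with $W=H=\Sp$. Since $w$ is bounded away from zero, Lemma~\ref{lem:id} gives
\[
\e q_N\sim\lambda^{d-1}F(s),\qquad F(s):=\int_\Sp w(u)f_s(u)\,du .
\]
By \eqref{eq:BS}, $F(s)=(1-s)\sum_na_ns^n$, where $a_n=\int w(u)\pr(\tau_u>n)\,du$ is non-increasing.

Let $1-s'=(1-s)/b$. By \eqref{eq:incr}, $f_{s'}(u)/f_s(u)\to b^{\rho(u)-1}$ uniformly in $u$. By Lemma~\ref{lem:spread}, the integral $F(s)$ concentrates near $\mathcal M$. So $F(s')/F(s)\to b^{\rho^*-1}$. Applying \eqref{eq:taub} to both $q_n$ and $a_n$, we obtain
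\begin{equation}\label{eq:final}
q_n\sim(\log n)^{d-1}\frac{F(1-1/n)}{\Gamma(\rho^*)}\sim(\log n)^{d-1}a_n .\qedhere
\end{equation}
\end{proof}

\section{Exact asymptotics for an arbitrary starting point}

\begin{proof}[Proof of \eqref{eq:mainx}]
The hemisphere $H=\{u\in\Sp:\ip ux>0\}$ meets $\mathcal M$ by assumption. Let $\Pi_s$ be the basic process. Fix $M$ and split $\Pi_s$ into independent parts $\Pi'$ and $\Pi''$, which correspond to the terms $k\le M$ and $k>M$ of the intensity. Put
\[
W:=\Bigl\{u\in\Sp:\sum_{y\in\Pi'}\ip uy^-<\ip ux\Bigr\}.
\]
This random subset of $H$ is either empty or a finite intersection of open hemispheres. If $u\in D_s(x)$, then $\ip uy^-<\ip ux$ for each $y\in\Pi''$. Therefore
\begin{equation}\label{eq:incl}
W\cap K(\Pi'')\subseteq D_s(x)\subseteq W\cap K(x+\Pi'').
\end{equation}
The processes $\Pi''$ and $x+\Pi''$ have intensities of the form \eqref{eq:nu}, with $x_0=0$ and $x_0=x$.

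Let $f_s^-(u)$ and $f_s^+(u)$ be the probabilities that $u$ belongs to the left and to the right set in \eqref{eq:incl}. By \eqref{eq:conc}, for $u\in H$,
\begin{equation}\label{eq:pm}
f_s^-(u)\le\pr(u\in D_s(x))\le f_s^+(u)\le f_s^-(u)\exp\Bigl\{C\sum_{k>M}\frac1{kc_k}\Bigr\},
\end{equation}
where $C$ does not depend on $M$.

Condition on $\Pi'$ and apply Proposition~\ref{prop:poisson} to $\Pi''$ and to $x+\Pi''$. By \eqref{eq:apriori}, the normalised error terms are bounded uniformly in $W$. The law of $\Pi'$ has a bounded density with respect to its law at $s=1$. So we may average over $\Pi'$ by dominated convergence.

For $u\in H$ we have $\pr(u\in W)\ge\pr(\Pi'=\emptyset)$, which is bounded away from zero for fixed $M$. Hence the errors are small compared with the main terms, and
\[
(1-o(1))\int_Hwf_s^-\,du\le\lambda^{1-d}\,\pr(D_s(x)\ne\emptyset)\le(1+o(1))\int_Hwf_s^+\,du .
\]
Now use \eqref{eq:pm} and let $M\to\infty$. With Lemmas~\ref{lem:id} and~\ref{lem:V} this gives
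\[
\e q_N(x)\sim\lambda^{d-1}F_x(s),\qquad F_x(s):=\int_Hw(u)V_u(\ip ux)f_s(u)\,du .
\]
The weight $w(u)V_u(\ip ux)$ is bounded above and away from zero on $H$. So the argument of the previous section applies to $F_x$. It yields \eqref{eq:final} with $q_n(x)$, $F_x$ and the integral in \eqref{eq:mainx} in place of $q_n$, $F$ and $a_n$.
\end{proof}

\section{Explicit asymptotics: proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:R}]
Under \eqref{eq:R} we have, in the basic case and uniformly in $u$,
\[
f_s(u)=(1-s)^{1-\rho(u)}e^{A(u)+o(1)} .
\]
Substitute this into the first relation in \eqref{eq:final} and into its analogue for $q_n(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
We may take $\zeta$ standard normal. Then $\rho\equiv1/2$ and $\mathcal M=\Sp$.

Condition \eqref{eq:R} is a uniform version of Ros\'en's theorem~\cite{Rosen}; related uniform estimates appear in~\cite{VZ}. To check it, truncate the steps at $|X|\le\sqrt k$. For large $k$, the variances of the projections of the truncated step are bounded below uniformly in $u$. By the Berry--Esseen theorem, the supremum in \eqref{eq:R} is at most
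\[
k\pr(|X|>\sqrt k)+\frac C{\sqrt k}\,\e\bigl[|X|^3;|X|\le\sqrt k\bigr]+C\sqrt k\,\e\bigl[|X|;|X|>\sqrt k\bigr].
\]
After division by $k$, each of the three terms sums to at most $C\e|X|^2$.

Next we compute $w$. The values of $\gamma(\pm y_1,\ldots,\pm y_{d-1})$ add up to $1$. So, by symmetry, $\gamma$ can be replaced by $2^{1-d}$ in \eqref{eq:w}. On $u^\perp$ the function $g$ is $(2\pi)^{-1/2}$ times the standard normal density. The mean absolute determinant of a standard Gaussian matrix of order $d-1$ is $2^{(d-1)/2}\Gamma(d/2)/\sqrt\pi$. Hence $w$ is constant, and
\[
\int_\Sp w(u)\,du=\frac{2^{1-d}}{(d-1)!}\cdot\frac{\Gamma(d/2)}{\pi^{d/2}}\cdot\frac{2\pi^{d/2}}{\Gamma(d/2)}=\frac1{2^{d-2}(d-1)!}.
\]
Since $\Gamma(1/2)=\sqrt\pi$, Corollary~\ref{cor:R} gives the first two formulas.

For symmetric $X$ we have $A(u)=-\sum_k\pr(\ip u{S(k)}=0)/(2k)$. By Fubini's theorem, $\pr(\ip u{S(k)}=0)=\pr(S(k)=0)$ for all $k$ and almost every $u$. This proves the last formula.
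\end{proof}

\end{document}
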